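\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\LP}{\Phi_{\mathrm{LP}}}
\newcommand{\Diss}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Convergence of tree-reweighted max-product: Damping, weighted degree and linear programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tree-reweighted max-product algorithm of Wainwright, Jaakkola and Willsky solves a linear programming (LP) relaxation of MAP estimation, provided that it reaches a fixed point and that this point meets an optimum specification criterion. Whether damping suffices to reach a fixed point was left open. We show that the answer depends on the \emph{weighted degree}, the sum of the edge appearance probabilities at a vertex. For binary variables and weighted degrees at most two, both provisos can be removed: from every initialization, the damped updates converge geometrically to an optimal dual solution, and they reach accuracy $\epsilon$ within a number of iterations that is polynomial in $1/\epsilon$ and the size and magnitude of the data. For arbitrary alphabets, they converge whenever the weighted degrees are at most one. We then prove that the binary result is sharp in both respects. If the degree bound exceeds two by any amount, or if variables may take three values, there is a problem with spanning tree weights on which the updates oscillate for every damping parameter.

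\noindent{\bf Keywords:} Damping; linear programming relaxation; MAP estimation; Markov random fields; max-product algorithm; message-passing algorithms.
\end{abstract}

\section{Introduction}

Many discrete optimization problems in coding, image processing and statistical physics amount to finding a maximum a posteriori (MAP) configuration of a Markov random field. Dynamic programming, in the form of the max-product algorithm, solves this problem on trees. For graphs with cycles, Wainwright, Jaakkola and Willsky~\cite{WJW} introduced a tree-reweighted form of max-product. Their main result on this algorithm~\cite[Theorem~2]{WJW} concerns fixed points that satisfy an \emph{optimum specification} (OS) criterion: such a point yields a MAP configuration, and an optimal dual solution of a linear programming (LP) relaxation. The theorem does not say whether a fixed point is ever reached. The authors observed convergence after damping in the logarithmic domain, and left open the problem of finding conditions that guarantee it.

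\subsection{Overview}

This paper studies the original parallel updates, with the damping proposed in~\cite{WJW}. The relevant quantity is the \emph{weighted degree} $d_s=\sum_t\rho_{st}$, where $\rho_{st}$ is the appearance probability of edge $(s,t)$. Our positive results place no restriction on the strength of the potentials.

For binary variables with all $d_s\le2$, we show that the update is nonexpansive in a weighted Euclidean norm. The damped iterates then converge geometrically, and their limit solves the dual LP whether or not the OS criterion holds (Theorem~\ref{ThmBinary}). The proof also gives an explicit polynomial bound on the number of iterations. For attractive couplings, it leads to an exact MAP configuration (Corollary~\ref{CorMAP}). For arbitrary alphabets, we prove convergence when all $d_s\le1$ (Theorem~\ref{ThmGeneral}). If forests are allowed in place of spanning trees, both degree conditions can be met on every graph.

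It is natural to expect that enough damping gives convergence for \emph{every} distribution over spanning trees. We show that this is false. Theorem~\ref{ThmFail} constructs a single problem on which all damping parameters fail. The problem can be taken to be binary and attractive, with weighted degrees at most $D$ for any prescribed $D>2$. Alternatively, it can have at most three states per variable and weighted degrees at most two. In both cases a fixed point satisfying the OS criterion exists, but is not reached.

\subsection{Notes and related developments}

Kolmogorov~\cite{Kol} showed that the undamped updates need not converge, and that with three states a fixed point need not be dual optimal. Kolmogorov and Wainwright~\cite{KW} proved that for binary variables every fixed point is dual optimal, and exact for attractive couplings. Part~(b) of Theorem~\ref{ThmBinary} rests on their half-integral argument, which we repeat in a form that also applies away from fixed points.

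Later work obtained convergence by changing the algorithm, usually to a form of coordinate descent~\cite{Kol,MGW,RT}. The strongest result of this kind known to us is due to Vor\'a\v{c}ek and Werner~\cite{VW}. They prove that several sequential methods converge to a fixed point, and that the updates fall below $\epsilon$ within $O(1/\epsilon)$ sweeps; the constant in their proof is exponential in the problem size. Section~\ref{SecGeneral} adapts their idea of an energy built from sorted values. Polynomial rates are known for smoothed message-passing~\cite{LPBJ}, and a specially scheduled form of max-product simulates graph cuts~\cite{TGZF}. None of these results covers the updates of~\cite{WJW}.

For reweighted sum-product, Roosta et al.~\cite{RWS} give convergence conditions that involve the potentials, and Globerson and Jaakkola~\cite{GJ} report that damping always succeeded in their experiments. The spectral test used in Example~\ref{ExaStar} is standard~\cite{WF}. Watanabe~\cite{Wat} has recently found a Gaussian model on which ordinary belief propagation is unstable for every damping. Reweighted min-sum was analyzed for linear consensus problems in~\cite{ReT}. The norm identity in Section~\ref{SecBinary} resembles the analysis of Peaceman--Rachford splitting on graphs~\cite{SHK}, and the passage from nonexpansiveness to convergence is the Krasnosel'skii--Mann argument~\cite{BC}.

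\subsection{Outline}

Section~\ref{SecPrelim} fixes notation. Section~\ref{SecBinary} treats binary variables, and Section~\ref{SecGeneral} treats arbitrary alphabets. Section~\ref{SecFail} gives the counterexamples, with three lemmas proved in the Appendix. Section~\ref{SecDiscuss} discusses what remains open.

\section{Preliminaries}\label{SecPrelim}

\subsection{MAP estimation and its relaxation}

Let $G=(V,E)$ be a simple graph with $n\ge2$ vertices, and let $\Gamma(s)$ be the set of neighbors of $s$. Each variable $x_s$ ranges over a finite set. The MAP problem is to maximize
\[
\theta(\mathbf x)=\sum_{s\in V}\theta_s(x_s)+\sum_{(s,t)\in E}\theta_{st}(x_s,x_t),
\]
where all potentials are finite. The LP relaxation maximizes the expectation of this sum over vertex and edge distributions with matching marginals. We denote its value by $\LP$. By LP duality, $\LP$ is the minimum of
\begin{equation}\label{EqnDual}
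\mathcal Q(\eta)=\sum_s\max_{x_s}\Big\{\theta_s(x_s)+\sum_{t\in\Gamma(s)}\eta_{ts}(x_s)\Big\}
+\sum_{(s,t)}\max_{x_s,x_t}\big\{\theta_{st}(x_s,x_t)-\eta_{ts}(x_s)-\eta_{st}(x_t)\big\}.
\end{equation}

\subsection{Edge weights}

Each edge has a weight $\rho_{st}=\rho_{ts}>0$. We write $\rho(E')$ for the total weight of a set $E'$ of edges, and $E(S)$ for the edges with both ends in $S$. By Edmonds' theorem~\cite{Edm}, $\rho$ is the vector of edge appearance probabilities of a distribution over forests if and only if
\begin{equation}\label{EqnForest}
\rho(E(S))\le|S|-1\qquad\text{for all nonempty }S\subseteq V.
\end{equation}
It arises from a distribution over spanning trees if and only if, in addition, $\rho(E)=n-1$.

The \emph{weighted degree} of $s$ is $d_s:=\sum_{t\in\Gamma(s)}\rho_{st}$. For spanning tree weights, its average is $2-2/n$. The bound $d_s\le2$ holds for uniform spanning tree weights on complete graphs and tori, and for any mixture of paths, such as the rows and columns of a grid. On any graph of maximum degree $\Delta$, the constant weights $2/(\Delta+1)$ and $1/\Delta$ satisfy~\eqref{EqnForest}, with $d_s\le2$ and $d_s\le1$ respectively.

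\subsection{The damped updates}

We work with logarithms of messages $m_{ts}(x_s)$. They define the log pseudo-max-marginals
\begin{align*}
b_s(x_s)&=\theta_s(x_s)+\sum_{t\in\Gamma(s)}\rho_{st}m_{ts}(x_s),\\
b_{st}(x_s,x_t)&=\theta_{st}(x_s,x_t)/\rho_{st}+b_s(x_s)-m_{ts}(x_s)+b_t(x_t)-m_{st}(x_t).
\end{align*}
Algorithm~2 of~\cite{WJW}, with damping parameter $\lambda\in(0,1]$, is the iteration
\begin{equation}\label{EqnUpdate}
m^{k+1}=(1-\lambda)m^k+\lambda F(m^k),\qquad
F_{ts}(m)(x_s)=\max_{x_t}\big\{\theta_{st}(x_s,x_t)/\rho_{st}+b_t(x_t)-m_{st}(x_t)\big\}.
\end{equation}
Equivalently, $m_{ts}$ is increased by $\lambda(\max_{x_t}b_{st}-b_s)$. Adding constants to the messages changes later messages only by constants, so convergence and fixed points are understood up to this normalization. The \emph{standard initialization} is $m^0=0$. A fixed point satisfies the \emph{OS criterion} if one configuration maximizes every $b_s$ and every $b_{st}$.

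\begin{lemma}\label{LemShift}
Given a message vector $c$, let $\theta'_s=\theta_s+\sum_t\rho_{st}c_{ts}$ and $\theta'_{st}=\theta_{st}-\rho_{st}(c_{ts}+c_{st})$. Then $\theta'(\mathbf x)=\theta(\mathbf x)$. Moreover, $(m^k)$ is a trajectory for $\theta$ if and only if $(m^k-c)$ is one for $\theta'$, and the two have the same pseudo-max-marginals.
\end{lemma}
\begin{IEEEproof}
The terms involving $c$ cancel in $\theta'(\mathbf x)$, in $b_s$ and in $b_{st}$. The increments in~\eqref{EqnUpdate} depend only on $b_s$ and $b_{st}$.
\end{IEEEproof}

\section{Convergence and optimality for binary variables}\label{SecBinary}

\subsection{Ising form and main result}

By Lemma~\ref{LemShift}, we may assume that $x_s\in\{-1,1\}$, $\theta_s=h_sx_s$ and $\theta_{st}=J_{st}x_sx_t$. Write $J_{st}=\sigma_{st}|J_{st}|$ with $\sigma_{st}=\pm1$. Let $[a]$ be the projection of $a$ onto $[-K,K]$, where $K=|J_{st}|/\rho_{st}$ for the edge under consideration. Up to constants, the messages have the form $u_{ts}x_s$. In this section $b_s$ denotes the coefficient of $x_s$, and the update becomes
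\[
b_s=h_s+\sum_t\rho_{st}u_{ts},\qquad a_{ts}=b_t-u_{st},\qquad F_{ts}(u)=\sigma_{st}[a_{ts}].
\]
We use the norm $\|u\|^2=\sum_s\sum_{t\in\Gamma(s)}\rho_{st}u_{ts}^2$. Since $F$ is continuous and bounded, it has a fixed point by Brouwer's theorem. The distance $R$ from $u^0$ to the set of fixed points satisfies
\[
R\le\|u^0\|+\Big(2\sum_{(s,t)}J_{st}^2/\rho_{st}\Big)^{1/2}.
\]

Each $u$ defines dual variables $\eta_{ts}(x_s)=f_{ts}x_s$, where
\[
f_{ts}=\tfrac12\rho_{st}\big(F_{ts}(u)-\sigma_{st}F_{st}(u)\big).
\]
At a fixed point, these are linear combinations of the log messages. Since $f_{st}=-\sigma_{st}f_{ts}$ and $|f_{ts}|\le|J_{st}|$, their value in~\eqref{EqnDual} is
\[
U(u)=\sum_{(s,t)}|J_{st}|+\sum_s|g_s|,\qquad g_s:=h_s+\sum_tf_{ts}.
\]
On the primal side, the best LP value with given means $z\in[-1,1]^V$ is
$P(z)=\sum_sh_sz_s+\sum_{(s,t)}|J_{st}|(1-|z_s-\sigma_{st}z_t|)$. The duality gap is therefore
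\begin{equation}\label{EqnGap}
U(u)-P(z)=\sum_s\big(|g_s|-g_sz_s\big)+\sum_{(s,t)}\big(|J_{st}|\,|z_s-\sigma_{st}z_t|+f_{ts}(z_s-\sigma_{st}z_t)\big).
\end{equation}

\begin{theorem}\label{ThmBinary}
Suppose that the variables are binary, that $\rho$ satisfies~\eqref{EqnForest}, and that $d_s\le2$ for all $s$. For all potentials, all initial messages and all $\lambda\in(0,1)$, the following statements hold:
\begin{enumerate}
\item[(a)] The iterates $u^k$ converge geometrically to a fixed point $u^*$. The vector $b^*=(b_s^*)$ is the same at every fixed point.
\item[(b)] The limit specifies optimal dual and primal solutions: $U(u^*)=\LP=P(\operatorname{sign}b^*)$, where $\operatorname{sign}0=0$.
\item[(c)] The errors satisfy
\[
\sum_{k=0}^\infty\max\Big\{\|b^k-b^*\|_\infty,\ \frac{U(u^k)-\LP}{4n}\Big\}^2\le\frac{nR^2}{\lambda(1-\lambda)}.
\]
In particular, one of the first $\lceil16n^3R^2/(\lambda(1-\lambda)\epsilon^2)\rceil$ iterates gives a bound within $\epsilon$ of $\LP$.
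\end{enumerate}
\end{theorem}

\subsection{Three lemmas}

Assume the hypotheses of the theorem, and let $u^*$ be any fixed point. For a quantity $w$ that depends on the messages, write $\Delta w=w(u)-w(u^*)$. Define the residual $r=F(u)-u$, the excess $e_{ts}=a_{ts}-[a_{ts}]$, and the \emph{dissipation}
\[
\Diss(u)=(1-\lambda)\|r\|^2+\sum_s(2-d_s)(\Delta b_s)^2+\|\Delta e\|^2 .
\]

\begin{lemma}\label{LemDiss}
The damped update $u^+=u+\lambda r$ satisfies $\|u^+-u^*\|^2\le\|u-u^*\|^2-\lambda\Diss(u)$.
\end{lemma}
\begin{IEEEproof}
Since $\Delta b_t=\sum_s\rho_{st}\Delta u_{st}$, expanding the square at each vertex $t$ gives
\begin{equation}\label{EqnReflect}
\sum_{s\in\Gamma(t)}\rho_{st}(\Delta a_{ts})^2=\sum_{s\in\Gamma(t)}\rho_{st}(\Delta u_{st})^2-(2-d_t)(\Delta b_t)^2 .
\end{equation}
Both $[a]$ and $a-[a]$ are nondecreasing in $a$, so $(\Delta F_{ts})^2+(\Delta e_{ts})^2\le(\Delta a_{ts})^2$. Summing over $t$ yields
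\[
\|F(u)-u^*\|^2\le\|u-u^*\|^2-\sum_t(2-d_t)(\Delta b_t)^2-\|\Delta e\|^2.
\]
Now use the identity $\|u^+-u^*\|^2=(1-\lambda)\|u-u^*\|^2+\lambda\|F(u)-u^*\|^2-\lambda(1-\lambda)\|r\|^2$.
\end{IEEEproof}

The forest condition turns small dissipation into a small error at every vertex.

\begin{lemma}\label{LemPoincare}
We have $\|\Delta b\|_\infty^2\le n\Diss(u)/(1-\lambda)$.
\end{lemma}
\begin{IEEEproof}
Fix an edge and write $\sigma=\sigma_{st}$. The definitions of $r_{ts}$ and $r_{st}$ give two expressions for the same quantity:
\[
u_{ts}+\sigma u_{st}=\sigma b_t-\sigma e_{ts}-r_{ts}=b_s-e_{st}-\sigma r_{st}.
\]
Subtracting the same relation at $u^*$, we find that
\begin{equation}\label{EqnEdgeDiff}
\big|\,|\Delta b_s|-|\Delta b_t|\,\big|\le|\Delta e_{ts}|+|\Delta e_{st}|+|r_{ts}|+|r_{st}|.
\end{equation}
For nonempty $S$, let $\partial S$ be the set of edges leaving $S$. Condition~\eqref{EqnForest} gives
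\[
\sum_{s\in S}(2-d_s)+\rho(\partial S)=2|S|-2\rho(E(S))\ge2.
\]
Apply this to $S=\{s:|\Delta b_s|>\tau\}$, integrate over $0<\tau<\|\Delta b\|_\infty$, and use~\eqref{EqnEdgeDiff}:
\[
2\|\Delta b\|_\infty\le\sum_s(2-d_s)|\Delta b_s|+\sum_s\sum_{t\in\Gamma(s)}\rho_{st}\big(|\Delta e_{ts}|+|r_{ts}|\big).
\]
Since $\sum_s(2-d_s)+\sum_sd_s=2n$ and $\sum_sd_s\le2n$, the Cauchy--Schwarz inequality bounds the square of the right side by $(2n+2n/(1-\lambda))\Diss(u)\le4n\Diss(u)/(1-\lambda)$.
\end{IEEEproof}

\begin{lemma}\label{LemEdge}
For an edge $(s,t)$, let $\beta=b_s+r_{ts}$ and $\beta'=\sigma_{st}(b_t+r_{st})$. Let $A_{ts}$ be the projection of the median of $0,\beta,\beta'$ onto $[-2K,2K]$. Then
\begin{equation}\label{EqnField}
g_s=b_s+\sum_{t\in\Gamma(s)}\rho_{st}\big(r_{ts}-\tfrac12A_{ts}\big).
\end{equation}
Moreover, if $\beta<\beta'$ and $\beta'\ge0$, then $|J_{st}|-f_{ts}\le\frac12\rho_{st}\max\{\beta,0\}$.
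\end{lemma}
\begin{IEEEproof}
Put $X=\sigma_{st}a_{ts}$ and $Y=a_{st}$. Then $\beta=Y+[X]$, $\beta'=X+[Y]$ and $f_{ts}=\frac12\rho_{st}([X]-[Y])$. We claim that $A:=[X]+[Y]$ equals $A_{ts}$. Up to negating or exchanging $X$ and $Y$, there are four cases:
\begin{itemize}
\item if $|X|,|Y|\le K$, then $A=\beta=\beta'$;
\item if $X>K$ and $|Y|\le K$, then $0\le A=\beta<\beta'$;
\item if $X,Y>K$, then $A=2K<\min\{\beta,\beta'\}$;
\item if $X>K$ and $Y<-K$, then $\beta<A=0<\beta'$.
\end{itemize}
This proves the claim. Equation~\eqref{EqnField} follows, because $f_{ts}=\rho_{st}(u_{ts}+r_{ts}-A/2)$.

If $\beta<\beta'$, then $Y-[Y]<X-[X]$, so $X>K$ or $Y<-K$. Suppose also that $\beta'\ge0$, which gives $A\le\max\{\beta,0\}$. If $Y<-K$, then $\beta<0$, so $A=0$ and $[X]=K$. Thus $[X]=K$ in both cases, and $|J_{st}|-f_{ts}=\rho_{st}A/2$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{ThmBinary}}

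(a) By Lemma~\ref{LemDiss}, the iterates stay in a ball. Let $\delta(u)$ be the distance from $u$ to the set of fixed points. We claim that $\delta(u)\le C\|r(u)\|$ on this ball, for some $C\ge1$. The map $r$ is affine on each of finitely many closed polyhedra that cover the space. On a polyhedron that contains a fixed point, the claim is Hoffman's bound~\cite{Hof}: the distance to a nonempty polyhedron is at most a constant times the violation of its defining constraints. On the other polyhedra, it follows by compactness.

Lemma~\ref{LemDiss}, applied to the nearest fixed point, now gives
\[
\delta(u^{k+1})^2\le\delta(u^k)^2-\lambda(1-\lambda)\|r(u^k)\|^2\le\big(1-\lambda(1-\lambda)/C^2\big)\delta(u^k)^2 .
\]
Hence $\delta(u^k)$ and $r(u^k)$ decay geometrically, and $u^k$ converges geometrically to a fixed point. If $u$ is itself a fixed point, then Lemma~\ref{LemDiss} forces $\Diss(u)=0$, so $\Delta b=0$ by Lemma~\ref{LemPoincare}.

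(b) At a fixed point, $r=0$ and each $A_{ts}$ lies between $0$ and $b_s^*$. Since $d_s\le2$, equation~\eqref{EqnField} shows that $g_s$ also lies between $0$ and $b_s^*$. Thus the vertex terms in~\eqref{EqnGap} vanish for $z=\operatorname{sign}b^*$. If $z_s<\sigma_{st}z_t$, then $\beta\le0\le\beta'$ and $\beta<\beta'$, so $f_{ts}=|J_{st}|$ by Lemma~\ref{LemEdge}. Symmetrically, $f_{ts}=-|J_{st}|$ if $z_s>\sigma_{st}z_t$. The edge terms therefore vanish too, and the gap is zero.

(c) Take as $u^*$ the fixed point nearest to $u^0$, and put $\omega_k=(n\Diss(u^k)/(1-\lambda))^{1/2}$. Lemma~\ref{LemDiss} gives $\sum_k\omega_k^2\le nR^2/(\lambda(1-\lambda))$, and Lemma~\ref{LemPoincare} gives $\|b^k-b^*\|_\infty\le\omega_k$. The quantity $A_{ts}$ is $1$-Lipschitz in $(\beta,\beta')$ for the maximum norm. By (b) and~\eqref{EqnField},
\[
U(u^k)-\LP\le\sum_s|\Delta g_s|\le2n\|\Delta b\|_\infty+2\sum_s\sum_{t\in\Gamma(s)}\rho_{st}|r_{ts}|\le(2n+2\sqrt2)\,\omega_k\le4n\omega_k .
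\]
This completes the proof. \hfill$\blacksquare$

For attractive couplings, a MAP configuration can be read off before the limit is reached.

\begin{corollary}\label{CorMAP}
In the setting of Theorem~\ref{ThmBinary}, suppose that all $h_s$ are integers and all $J_{st}$ are nonnegative integers. Then for some $k\le25n^5R^2/(\lambda(1-\lambda))$ and some $\tau\ge0$, the configuration equal to $+1$ exactly on $\{s:b_s^k>\tau\}$ is a MAP configuration.
\end{corollary}
\begin{IEEEproof}
Let $\epsilon=1/(5n^2)$. By part (c), $\|b^k-b^*\|_\infty\le\epsilon$ for some $k$ in the stated range. Choose $\tau\in[0,(2n+1)\epsilon]$ outside the $n$ intervals $[b_s^*-\epsilon,b_s^*+\epsilon]$. Thresholding $b^k$ and $b^*$ at $\tau$ then gives the same configuration $\mathbf x$, and $P(\mathbf x)=\theta(\mathbf x)$.

Consider~\eqref{EqnGap} with $u=u^*$ and $z=\mathbf x$. A vertex term is nonzero only if $0<b_s^*\le\tau$, and is then at most $2\tau$. An edge term is nonzero only if $b_s^*\le\tau<b_t^*$ for one orientation of the edge, and is then at most $\rho_{st}\tau$ by Lemma~\ref{LemEdge}. Hence $\LP-\theta(\mathbf x)\le3n\tau\le9n^2\epsilon<2$. Any two values of $\theta$ differ by an even integer, so $\mathbf x$ is optimal.
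\end{IEEEproof}

\section{Convergence for arbitrary alphabets}\label{SecGeneral}

The preceding argument relies on each message being a single number. For larger alphabets, we use a maximum principle instead, under a stronger degree condition.

\begin{theorem}\label{ThmGeneral}
Suppose that $d_s\le1$ for all $s$, and that $\lambda\in(0,\frac12]$. For all finite alphabets, all potentials and all initial messages, the iterates~\eqref{EqnUpdate} converge to a fixed point. If $\mathbf x^*$ satisfies the OS criterion at the limit, then it is a MAP configuration, and $\eta_{ts}=\rho_{st}(m_{ts}-b_s)$ is dual optimal.
\end{theorem}

We run~\eqref{EqnUpdate} without normalization. Define
\[
p_{ts}(j)=\max_lb_{st}(j,l),\qquad q_s(j)=(1-d_s)b_s(j)+\sum_t\rho_{st}p_{ts}(j).
\]
One update then acts as
\begin{align}
b_s^+(j)&=(1-\lambda)b_s(j)+\lambda q_s(j),\label{EqnNodeUp}\\
b_{st}^+(j,l)&=b_{st}(j,l)+\lambda\big(q_s(j)-p_{ts}(j)\big)+\lambda\big(q_t(l)-p_{st}(l)\big).\label{EqnEdgeUp}
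\end{align}
Let $\mathbf y$ be the vector of all entries $b_{st}(j,l)$, together with the entries $b_s(j)$ for which $d_s<1$. Equations~\eqref{EqnNodeUp} and~\eqref{EqnEdgeUp} define a piecewise linear, positively homogeneous map $\mathbf y\mapsto\mathbf y^+$ on the whole space. Its \emph{imbalance} is
\[
I(\mathbf y)=\sum_{s,j}\sum_{t\in\Gamma(s)}|q_s(j)-p_{ts}(j)|+\sum_{s:\,d_s<1}\sum_j|q_s(j)-b_s(j)| .
\]
Note that $\|\mathbf y^+-\mathbf y\|_\infty\le I(\mathbf y)$. Write $y_{(1)}\ge y_{(2)}\ge\cdots$ for the sorted entries.

\begin{lemma}\label{LemLex}
We have $y^+_{(1)}\le y_{(1)}$. Moreover, there exist $\zeta,c>0$ such that $\Psi(\mathbf y)=\sum_i\zeta^iy_{(i)}$ satisfies $\Psi(\mathbf y)-\Psi(\mathbf y^+)\ge cI(\mathbf y)$ for all $\mathbf y$.
\end{lemma}
\begin{IEEEproof}
Let the \emph{block} $(s,j)$ consist of the entries of $\mathbf y$ in which $x_s=j$. Call it unbalanced if it contributes to $I(\mathbf y)$. In that case, $q_s(j)$ is an average with positive weights of entries that are not all equal, so it is strictly less than the largest entry of the block.

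Suppose that $I(\mathbf y)>0$, and let $\tau$ be the largest entry in any unbalanced block. Entries that lie in no unbalanced block do not change. We claim that all other entries become strictly less than $\tau$. For vertex entries, this follows from~\eqref{EqnNodeUp}. For an edge entry $y=b_{st}(j,l)$, write~\eqref{EqnEdgeUp} as
\[
y^+=(1-2\lambda)y+\lambda\big(y+q_s(j)-p_{ts}(j)\big)+\lambda\big(y+q_t(l)-p_{st}(l)\big).
\]
The first bracket equals $y\le\tau$ if $(s,j)$ is balanced, and is at most $q_s(j)<\tau$ otherwise. The same holds for the second, which proves the claim. Hence the sorted vector decreases strictly in lexicographic order. If $I(\mathbf y)=0$, it does not change.

Now cover the space by finitely many polyhedral cones, on each of which $p$, $q$, and the sorted forms of $\mathbf y$ and $\mathbf y^+$ are linear. Each cone is generated by finitely many vectors. By the lexicographic decrease, we can choose $\zeta$ and then $c$ so small that the desired inequality holds at every generator. On each cone, its left side is linear and its right side is sublinear. It therefore holds everywhere.
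\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{ThmGeneral}]
For any messages and any configuration,
\begin{equation}\label{EqnRepar}
\theta(\mathbf x)=\sum_s(1-d_s)b_s(x_s)+\sum_{(s,t)}\rho_{st}b_{st}(x_s,x_t).
\end{equation}
The entries of $\mathbf y^k$ are bounded above by Lemma~\ref{LemLex}. Each occurs with positive weight in~\eqref{EqnRepar} for some $\mathbf x$, so they are also bounded below. Thus $\Psi(\mathbf y^k)$ is bounded, and $\sum_kI(\mathbf y^k)<\infty$.

It follows that $p^k_{ts}-q^k_s$ and $q_s^{k+1}-q_s^k$ are absolutely summable in $k$. So is $q_s^k-b_s^k$. This is immediate if $d_s<1$, and otherwise follows from
\[
q_s^{k+1}-b_s^{k+1}=(1-\lambda)(q_s^k-b_s^k)+(q_s^{k+1}-q_s^k).
\]
The message increments $\lambda(p_{ts}^k-b_s^k)$ are therefore absolutely summable, and by continuity the limit is a fixed point. Finally, the stated multipliers give $\mathcal Q(\eta)=\sum_s(1-d_s)\max b_s+\sum_{(s,t)}\rho_{st}\max b_{st}$. Under the OS criterion, this equals $\theta(\mathbf x^*)$ by~\eqref{EqnRepar}.
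\end{IEEEproof}

\section{Failure of damping}\label{SecFail}

We begin with a small example, in which strong damping fails for almost every initialization.

\begin{example}\label{ExaStar}
Take eleven disjoint triangles $\{c_i,v_i,v_i'\}$, and join a hub $o$ to each $c_i$. The uniform distribution over spanning trees gives weight $1$ to the edges at the hub, and $2/3$ to the others. In the Ising form, let $h=0$, let $J=0$ on the edges $(v_i,v_i')$, and let $J=1$ elsewhere.

The only fixed point is $u=0$. To see this, fix a triangle and drop its index. At a fixed point, $u_{vc}=-u_{cv}/3$ and $u_{cv}=[b_c+u_{cv}/3]$, so $u_{cv}$ has the sign of $b_c$. Hence $a_{co}=\frac23(u_{vc}+u_{v'c})$ and $u_{co}$ have the opposite sign. If $b_c>0$, then $u_{oc}=b_c-a_{co}>|u_{co}|$, and $u_{oc}=[b_o-u_{co}]$ gives $b_o\ge u_{oc}+u_{co}>0$. The case $b_c<0$ is symmetric. So every nonzero term of $b_o=\sum_iu_{c_io}$ has sign opposite to $b_o$. It follows that all $b_{c_i}$, and then all messages, vanish.

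Near zero, $F$ is linear. On symmetric messages, it acts as
\[
(u_{vc},u_{cv},u_{co},u_{oc})\mapsto\big(-\tfrac13u_{cv},\ u_{oc}+\tfrac13u_{vc},\ \tfrac43u_{vc},\ 10u_{co}\big).
\]
The eigenvalues solve $9\mu^4+\mu^2+40=0$, and satisfy $(\re\mu)^2=\frac12(\frac{\sqrt{40}}3-\frac1{18})>1$. For a root with $\re\mu>1$, we have $|1-\lambda+\lambda\mu|>1$ for every $\lambda\in(0,1]$. A convergent trajectory must therefore eventually lie in a fixed proper subspace. The damped map is piecewise affine, and all its pieces are invertible except for finitely many $\lambda$. Apart from these values, and in particular for all small $\lambda$, the initializations that converge form a set of measure zero. \hfill$\diamondsuit$
\end{example}

The hub in this example has weighted degree eleven. The next result shows that failure begins as soon as either the alphabet or the degree bound of Theorem~\ref{ThmBinary} is enlarged.

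\begin{theorem}\label{ThmFail}
Consider either of the following settings:
\begin{enumerate}
\item[(a)] binary variables with attractive couplings, and any given $D>2$;
\item[(b)] at most three states per variable, and $D=2$.
\end{enumerate}
There exist a graph, a distribution over its spanning trees with all $d_s\le D$, and potentials with the following properties. The updates have a fixed point that satisfies the OS criterion. Nonetheless, from the standard initialization they fail to converge for every $\lambda\in(0,1]$. Indeed, the maximizer of some $b_s^k$ changes infinitely often.
\end{theorem}

The construction imitates an electronic oscillator. Two classes of vertices, $Y$ and $Z$, form a weakly damped resonator. Its output is thresholded, delayed by three quarters of a period along classes $B_i$, and fed back through classes $A_j$ of growing size. Identity~\eqref{EqnReflect} rules out the required amplification for binary variables with $d_s\le2$. We obtain it from excess degree in case (a), and from a third state in case (b).

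\subsection{The graph}

In case (a), let $\gamma\in(1,D-1]$ be rational, and let $w=1$. In case (b), let $\gamma=5/4$ and $w=2/3$. For a positive integer $L$, define
\[
\alpha=(2\gamma^L)^{-1/2},\qquad W=\frac1{20\alpha},\qquad\ell_*=6L+4.
\]
Since $W$ grows exponentially in $L$, we can fix $L$ so that
\begin{equation}\label{EqnW}
W\ge140,\qquad0.4\,W\ge\ell_*+5.
\end{equation}
Next take a small $\eps\in(0,\alpha)$ with $\eps/\alpha$ rational, and let $N=\lceil3\pi/(2\eps)\rceil$.

The vertex classes are $Z$, $B_1,\dots,B_N$, $A_1,\dots,A_L$ and $Y$, together with $H_1,\dots,H_L$ in case (b). For a large integer $n_0$, chosen so that all sizes are integers, set
\[
|B_i|=n_0,\quad|A_j|=\gamma^{j-1}n_0/w,\quad|H_j|=|A_j|/4,\quad|Y|=\gamma^Ln_0,\quad|Z|=n_0/(\alpha\eps).
\]
Each \emph{link} in the following table is a complete bipartite graph or a clique, with equal edge weights. The table gives the total weight of the link at one vertex of each class. The two columns are consistent with the class sizes.
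\[
\begin{array}{l|cc|l}
\text{link}&\text{first class}&\text{second class}&\text{type}\\\hline
Z,\,Z&2-\alpha\eps-\eps^2&&\text{equality}\\
Y,\,Z&2\alpha\eps&\eps^2&\text{equality}\\
Z,\,B_1&\alpha\eps&1&\text{threshold}\\
B_i,\,B_{i+1}&1&1&\text{equality}\\
B_N,\,A_1&1&w&\text{feed}\\
A_j,\,A_{j+1}&\gamma w&w&\text{feed}\\
A_L,\,Y&\gamma w&1&\text{feed}\\
A_j,\,H_j&1/2&2&\text{helper}\\
Y,\,Y&w_Y-2/|Y|&&\text{filler}
\end{array}
\]
Here $w_Y=2\alpha^2-2\alpha\eps$ in case (a), and $w_Y=1-2\alpha\eps$ in case (b). All weighted degrees are at most two, except that the classes $A_j$ have weighted degree $1+\gamma\le D$ in case (a).

\begin{lemma}\label{LemTrees}
For large $n_0$, these weights are the edge appearance probabilities of a distribution over spanning trees.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{AppTrees}.
\end{IEEEproof}

\subsection{The potentials}

The states are $\{0,1\}$, except that the classes $A_j$ have states $\{0,1,2\}$ in case (b). Each state has a \emph{depth} $\ell$, and state $0$ has depth zero. State $1$ has depth $1$ at $B_i$, and depth $\ell_*$ at $Y$ and $Z$. The \emph{last} state of $A_j$, which is $1$ in case (a) and $2$ in case (b), has depth $6j+1$. In case (b), state $1$ has depth $6j-3$ at $A_j$, and $6j-1$ at $H_j$.

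Filler edges have zero potential. Otherwise, let
\[
\theta_s(x)=-\ell_s(x),\qquad\theta_{st}(x,x')=\rho_{st}\big(\beta_{st}(x,x')+\ell_s(x)+\ell_t(x')\big).
\]
On the threshold link, with the state of $Z$ written first, set
\[
\beta(0,0)=0,\qquad\beta(0,1)=-1,\qquad\beta(1,0)=\beta(1,1)=-\ell_*.
\]
On the remaining links, each state $x$ at either end is given a \emph{source} $x'$ at the other end, and we set $\beta(x,x')=-\ell(x)$. All other pairs receive the value $-C$, for a large constant $C$. The source of state $0$ is always $0$. The other sources are as follows.
\begin{itemize}
\item On an equality link, the two states $1$ are sources of each other.
\item On a feed link, each nonzero state of the second class has as source the last state of the first class. Each state of the first class has source $0$.
\item On a helper link, the source of state $1$ of $H_j$ is state $1$ of $A_j$. The source of state $2$ of $A_j$ is state $1$ of $H_j$. The source of state $1$ of $A_j$ is $0$.
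\end{itemize}
In case (a), every edge satisfies $\theta_{st}(0,0)+\theta_{st}(1,1)\ge\theta_{st}(0,1)+\theta_{st}(1,0)$, so the couplings are attractive. In both cases, $m=0$ is a fixed point. There $b_s=-\ell_s$, and $b_{st}$ equals $\beta_{st}$, or $b_s+b_t$ on filler edges. The all-zero configuration therefore satisfies the OS criterion.

\subsection{The dynamics}

Normalize all messages to vanish at state $0$. Messages that depend only on the classes of their endpoints keep this property under the updates. Let $\xi_1,\xi_2,\xi_3$ be the values at state $1$ of the messages $Z\to Z$, $Y\to Z$ and $Z\to Y$. We initialize all other messages at zero.

For a sequence $z$, define $Sz$ by $(Sz)^0=0$ and $(Sz)^{k+1}=(1-\lambda)(Sz)^k+\lambda z^k$. Let
\[
\Pi(S)=S^{N+1}S^L\ \text{ in case (a)},\qquad\Pi(S)=S^{N+1}\big(\tfrac23S+\tfrac13S^3\big)^L\ \text{ in case (b)}.
\]
Consider the recursion
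\begin{equation}\label{EqnReduced}
\begin{aligned}
\xi^{k+1}&=(1-\lambda)\xi^k+\lambda\big(y^k-\xi_1^k,\ \ \psi^k-(1-2\alpha\eps)\xi_3^k,\ \ y^k-\xi_2^k\big),\\
y^k&=(2-\alpha\eps-\eps^2)\xi_1^k+\eps^2\xi_2^k,\\
\varphi^k&=\min\{1,\max\{0,y^k-\ell_*+1\}\},\qquad\psi=\Pi(S)\varphi .
\end{aligned}
\end{equation}

\begin{lemma}\label{LemReduce}
Suppose that the solution of~\eqref{EqnReduced} is bounded uniformly in $k$ and $\lambda$, and that $|2\alpha\eps\xi_3^k|\le3$ for all $k$. Then for large $C$, independent of $\lambda$, it describes the trajectory of~\eqref{EqnUpdate}. Moreover, $b_s^k(1)-b_s^k(0)=y^k-\ell_*$ for $s\in Z$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{AppReduce}.
\end{IEEEproof}

\begin{lemma}\label{LemOsc}
For small $\eps$, there is an initial vector $\xi^0$ such that, for every $\lambda\in(0,1]$, the solution of~\eqref{EqnReduced} satisfies the hypotheses of Lemma~\ref{LemReduce}, and each of the events $y^k>\ell_*$ and $y^k<0$ occurs infinitely often.
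\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{AppOsc}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{ThmFail}]
Choose $\eps$ by Lemma~\ref{LemOsc}, then $n_0$ by Lemma~\ref{LemTrees}, and then $C$ by Lemma~\ref{LemReduce}. For every $\lambda$, the maximizer of $b_s^k$ at $s\in Z$ changes infinitely often. The initial messages do not depend on $\lambda$, so Lemma~\ref{LemShift} absorbs them into the potentials. This step preserves attractiveness, as well as the existence of a fixed point satisfying the OS criterion.
\end{IEEEproof}

\section{Discussion}\label{SecDiscuss}

For distributions over spanning trees, we have determined when a bound on the alphabet size and a bound $D\ge2$ on the weighted degree guarantee convergence of the damped updates. They do so exactly when the variables are binary and $D=2$, and in that case the limit always solves the LP relaxation. Identity~\eqref{EqnReflect} also applies to binary reweighted sum-product, where $[a]$ is replaced by $\operatorname{artanh}(\tanh K\tanh a)$. This function has Lipschitz constant $\tanh K<1$. For $d_s\le2$, those updates are therefore a strict contraction, even without damping.

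Two questions remain open. First, for forests and three or more states, the largest degree bound that guarantees convergence lies between one and two, and we have not determined it. Second, Theorem~\ref{ThmFail} is a worst-case statement about large symmetric graphs. It does not settle particular cases, such as the square grid with uniform weights used in the experiments of~\cite{WJW}. The maximum weighted degree there is $2+2/\sqrt n$, just outside the range of Theorem~\ref{ThmBinary}; weights $1/2$ on the same grid are inside it.

\appendices

\section{Proof of Lemma~\ref{LemTrees}}\label{AppTrees}

Let $\rho^\circ$ be the weights obtained by giving the filler link weight $w_Y$ at each vertex of $Y$. Then $\rho$ arises from $\rho^\circ$ by removing total weight one, uniformly from that clique.

We share each weight $\rho^\circ_{st}$ between its endpoints, so that every vertex receives exactly one. In case (b), all weighted degrees under $\rho^\circ$ equal two, and equal shares suffice. In case (a), we use equal shares except on feed links. The total weight of a feed link is the size of its second class. We give $n_0/2$ of it to the first class, and the rest to the second. Each of $Z$, $B_i$ and $A_j$ then receives its own size. The class $Y$ receives
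\[
|Y|-n_0/2+|Y|(\alpha\eps+w_Y/2)=|Y|-n_0/2+|Y|\alpha^2=|Y|.
\]
In particular, $\rho^\circ(E)=n$ and $\rho(E)=n-1$.

Let $S$ be a nonempty proper subset of $V$. The difference $|S|-\rho^\circ(E(S))$ is the share that $S$ receives from the edges leaving it. As $n_0$ grows, all classes have size $\Theta(n)$, and all shares are $\Theta(1/n)$. We claim that
\begin{equation}\label{EqnExpand}
|S|-\rho^\circ(E(S))\ge c\min\{|S|,n-|S|\}
\end{equation}
for some $c>0$ independent of $n_0$. If $S$ contains fractions $\pi$ and $\pi'$ of two linked classes, then a fraction $\pi(1-\pi')+\pi'(1-\pi)$ of the edges of that link leave $S$. If all fractions are at most $1/2$, use a link from the class with the largest fraction to another class. If all exceed $1/2$, use the class with the smallest. Otherwise, connectivity provides a link with $\pi>1/2\ge\pi'$. Each case gives~\eqref{EqnExpand}.

Condition~\eqref{EqnForest} now follows if both $|S|$ and $n-|S|$ are at least $1/c$. If $|S|<1/c$, it holds for large $n_0$, because $\rho(E(S))$ is $O(1/n)$ and vanishes when $|S|=1$. If $n-|S|<1/c$, then all but $O(1/n)$ of the removed weight lies in $E(S)$. Hence $|S|-\rho(E(S))\ge c+1-O(1/n)\ge1$.

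\section{Proof of Lemma~\ref{LemReduce}}\label{AppReduce}

Write $a_{ts}(x')=\sum_v\rho_{vt}m_{vt}(x')-m_{st}(x')$, so that $a_{ts}(0)=0$. Filler messages stay zero. On the other edges, before normalization,
\[
F_{ts}(x)=\ell_s(x)+\max_{x'}\{\beta_{st}(x,x')+a_{ts}(x')\}.
\]
We prove two properties by induction on $k$, along with the recursion~\eqref{EqnReduced}:
\begin{enumerate}
\item[(i)] The messages directed backwards along the chain $Z,B_1,\dots,B_N,A_1,\dots,A_L,Y$ vanish, and so does the message $H_j\to A_j$ at state $1$.
\item[(ii)] The forward messages along this chain, and all messages on helper links, take values in $[0,1]$.
\end{enumerate}
These properties imply that $a_{ts}\le1$ whenever $t$ belongs to some $B_i$, $A_j$ or $H_j$. Also, $a_{ts}=0$ from $B_i$ to its predecessor, and $a_{ts}(1)\ge0$ in both directions of a helper link. The value $a_{ts}(1)$ equals $y$ from $Z$ to $B_1$, and $2\alpha\eps\xi_3$ from $Y$ to $A_L$. All values of $a$ are bounded, so for large $C$ the pairs with $\beta=-C$ never attain the maximum.

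On the threshold link, the update towards $Z$ is zero. The normalized update towards $B_1$ is
\[
\max\{0,y-\ell_*+1\}-\max\{0,y-\ell_*\}=\varphi .
\]

On the other links, we claim that $F_{ts}(x)=a_{ts}(x')$, where $x'$ is the source of $x$. The only competitors are the other states $x''$ whose source is $x$. Such a state offers the value $a_{ts}(x'')-\ell(x'')+\ell(x)$. There are three possibilities:
\begin{itemize}
\item If $x=0$, then $a_{ts}(x'')\le1\le\ell(x'')$.
\item If $x\ne0$ and $t\notin Y$, then $a_{ts}(x'')\le1$ and $\ell(x'')-\ell(x)\ge2$.
\item If $x\ne0$ and $t\in Y$, then $a_{ts}(x'')\le3=\ell(x'')-\ell(x)$.
\end{itemize}
In each case the competitor offers at most zero. Whenever there is a competitor, the source offers at least zero. This proves the claim, and hence (i).

It remains to follow the forward messages. The message entering $B_i$ is $S^i\varphi$. Suppose that the last state of the class before $A_j$ sends the sequence of values $a=z$. In case (a), $A_j$ receives $Sz$ with weight one, and sends on $Sz$. In case (b), both nonzero states of $A_j$ receive $Sz$ with weight $2/3$. The helper class then receives $\frac23S^2z$. Its link has weight two, so it sends back $(2-1)\frac23S^2z$. State $2$ of $A_j$ thus receives $\frac23S^3z$ with weight $1/2$, and sends on $(\frac23S+\frac13S^3)z$.

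All these operators preserve the range $[0,1]$, which gives (ii). The message entering $Y$ is $\Pi(S)\varphi=\psi$. Finally, the claim applied to the links $Z,Z$ and $Y,Z$ gives the recursion for $\xi$.

\section{Proof of Lemma~\ref{LemOsc}}\label{AppOsc}

Throughout, $L$ and $\alpha$ are fixed, and $o(1)$ refers to $\eps\to0$, uniformly in $k$ and $\lambda\in(0,1]$. Note that $0\le\psi^k\le1$, and that $\alpha\le1/2800$ by~\eqref{EqnW}.

\emph{Modes of the resonator:}
Write the first line of~\eqref{EqnReduced} as $\xi^{k+1}=(1-\lambda)\xi^k+\lambda(M\xi^k+\psi^ke_2)$, where $e_2=(0,1,0)^T$. The characteristic polynomial of $M$ is
\[
\chi(\mu)=(\mu^2-1+2\alpha\eps)(\mu-1+\alpha\eps+\eps^2)+(1-2\alpha\eps)\eps^2(\mu+1).
\]
Solving $(\mu I-M)\xi=e_2$ gives
\begin{equation}\label{EqnTransfer}
y=\frac{\eps^2\mu(\mu+1)}{\chi(\mu)},\qquad\xi_3=\frac{1-\mu-\alpha\eps+\eps^2\mu}{\chi(\mu)} .
\end{equation}
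Since $\chi(1+\eps z)=2\eps^2\big((z+\alpha)^2+1+O(\eps)\big)$ for bounded $z$, and the roots sum to $1-\alpha\eps-\eps^2$, the roots are
\[
\mu_\pm=1+\eps(-\alpha\pm i)+O(\eps^2),\qquad\mu_0=-1+\alpha\eps+O(\eps^2).
\]
Decompose $e_2=\eps(E_++E_-+E_0)$ along the eigenspaces. Then $\xi=\sum_j\zeta_jE_j$, where
\[
\zeta_j^{k+1}=(1-\lambda+\lambda\mu_j)\zeta_j^k+\lambda\eps\psi^k .
\]
Choose $\zeta_\pm^0=\pm iW$ and $\zeta_0^0=0$. This defines a real vector $\xi^0$ that does not depend on $\lambda$, and $\zeta_-$ is the conjugate of $\zeta_+$. Since $1-|\mu_j|=\alpha\eps(1+o(1))$, induction gives
\[
|\zeta_j^k|\le\max\Big\{W,\frac{\eps}{1-|\mu_j|}\Big\}\le\frac{1+o(1)}\alpha .
\]
We now take residues in~\eqref{EqnTransfer}, using $\chi'(\mu_+)=4i\eps(1+o(1))$ and $\chi'(\mu_0)=4+o(1)$. This yields
\[
y=\re(-i\zeta_+)+o(1),\qquad2\alpha\eps\xi_3=\alpha\zeta_0-\alpha\re\zeta_++o(1).
\]
Hence $|2\alpha\eps\xi_3^k|\le2+o(1)$, and the hypotheses of Lemma~\ref{LemReduce} hold.

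\emph{Removing the delay:}
Write $\Pi(S)=\sum_d\pi_dS^d$. The coefficients are nonnegative and sum to one, and $\eps d=3\pi/2+o(1)$ whenever $\pi_d>0$. Define
\[
\omega=-i\zeta_+-i\eps\sum_d\pi_d\sum_{j=1}^d\mu_+^{\,j-d-1}S^j\varphi .
\]
Then $\omega^0=W$, and the definition of $S$ gives
\begin{equation}\label{EqnOmega}
\omega^{k+1}=\Lambda\omega^k+\lambda\eps\kappa\varphi^k,
\end{equation}
where
\[
\Lambda=1-\lambda+\lambda\mu_+=1+\lambda\eps(i-\alpha+o(1)),\qquad\kappa=-i\Pi(1/\mu_+)=e^{3\pi\alpha/2}+o(1).
\]
Moreover, $|\omega+i\zeta_+|\le\frac{3\pi}2e^{3\pi\alpha/2}+o(1)$. Thus $\omega$ is bounded in terms of $\alpha$, and $|y-\re\omega|\le5$. It follows that $\varphi^k=1$ when $\re\omega^k\ge\ell_*+5$, and $\varphi^k=0$ when $\re\omega^k\le0$.

\emph{The amplitude does not decay:}
Let $T=\lceil2\pi/(\lambda\eps)\rceil$, and suppose that $A:=|\omega^k|\ge W$. We show that $|\omega^{k+T}|\ge W$. By~\eqref{EqnOmega} and $|\Lambda|<1$,
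\begin{equation}\label{EqnRotate}
\big|\omega^{k+j}-e^{(i-\alpha)\lambda\eps j}\omega^k\big|\le7\qquad\text{for }0\le j\le T.
\end{equation}
In this range, $e^{-\alpha\lambda\eps j}\ge0.99$. If $A\ge2W$, then $|\omega^{k+T}|\ge0.99A-7\ge W$.

Now suppose that $A\le2W$, so that $\alpha A\le0.1$. Equation~\eqref{EqnOmega} gives, at every step,
\[
|\omega^{l+1}|^2\ge|\omega^l|^2+\lambda\eps\big(-2\alpha|\omega^l|^2+2\varphi^l\re\omega^l+o(1)\big),
\]
where we used $\varphi^l\re\omega^l\ge0$ and $e^{3\pi\alpha/2}\ge1$. By~\eqref{EqnW} and~\eqref{EqnRotate}, $|\omega^l|\le1.05A$ throughout the $T$ steps. On a fraction $1/3-o(1)$ of these steps, the argument of $e^{i\lambda\eps j}\omega^k$ has cosine at least $1/2$. On such a step,
\[
\re\omega^{k+j}\ge0.495A-7\ge0.4A\ge\ell_*+5,
\]
so $\varphi^{k+j}=1$. Summing over the $T$ steps, we obtain
\[
|\omega^{k+T}|^2-A^2\ge2\pi\big(-2\alpha(1.05A)^2+\tfrac23(0.4A)\big)+o(1)\ge2\pi A(-0.221+0.266)+o(1)>0 .
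\]

By induction, $|\omega^k|\ge W$ at every multiple of $T$. By~\eqref{EqnRotate}, each of the resulting periods contains a step with $y\ge0.99W-13>\ell_*$, and a step with $y\le-0.99W+13<0$. This proves the lemma.

\begin{thebibliography}{99}
\bibitem{WJW} M. J. Wainwright, T. S. Jaakkola and A. S. Willsky. MAP estimation via agreement on trees: Message-passing and linear programming. \emph{IEEE Trans. Inform. Theory}, 51(11), 2005. arXiv:cs/0508070.
\bibitem{Kol} V. Kolmogorov. Convergent tree-reweighted message passing for energy minimization. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 28(10), 2006.
\bibitem{KW} V. Kolmogorov and M. J. Wainwright. On the optimality of tree-reweighted max-product message-passing. In \emph{UAI}, 2005. arXiv:1207.1395.
\bibitem{MGW} T. Meltzer, A. Globerson and Y. Weiss. Convergent message passing algorithms: A unifying view. In \emph{UAI}, 2009. arXiv:1205.2625.
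\bibitem{RT} N. Ruozzi and S. Tatikonda. Message-passing algorithms: Reparameterizations and splittings. \emph{IEEE Trans. Inform. Theory}, 59(9), 2013. arXiv:1002.3239.
\bibitem{VW} V. Vor\'a\v{c}ek and T. Werner. Convergence of some convex message passing algorithms to a fixed point. In \emph{ICML}, 2024. arXiv:2403.07004.
\bibitem{LPBJ} J. N. Lee, A. Pacchiano, P. Bartlett and M. I. Jordan. Accelerated message passing for entropy-regularized MAP inference. In \emph{ICML}, 2020. arXiv:2007.00699.
\bibitem{TGZF} D. Tarlow, I. E. Givoni, R. S. Zemel and B. J. Frey. Interpreting graph cuts as a max-product algorithm. arXiv:1105.1178, 2011.
\bibitem{RWS} T. Roosta, M. J. Wainwright and S. Sastry. Convergence analysis of reweighted sum-product algorithms. \emph{IEEE Trans. Signal Process.}, 56(9), 2008.
\bibitem{GJ} A. Globerson and T. S. Jaakkola. Convergent propagation algorithms via oriented trees. In \emph{UAI}, 2007. arXiv:1206.5243.
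\bibitem{WF} Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. In \emph{NIPS}, 2009. arXiv:1002.3307.
\bibitem{Wat} Y. Watanabe. Gaussian belief propagation and periodic Jacobi matrices on trees: Spectral curve, antibound poles, and fixed points. arXiv:2611.29381, 2026.
\bibitem{ReT} P. Rebeschini and S. Tatikonda. Accelerated consensus via min-sum splitting. In \emph{NIPS}, 2017. arXiv:1706.03807.
\bibitem{SHK} T. W. Sherson, R. Heusdens and W. B. Kleijn. Derivation and analysis of the primal-dual method of multipliers based on monotone operator theory. \emph{IEEE Trans. Signal Inform. Process. Netw.}, 5(2), 2019.
\bibitem{BC} H. H. Bauschke and P. L. Combettes. \emph{Convex Analysis and Monotone Operator Theory in Hilbert Spaces}. Springer, 2011.
\bibitem{Edm} J. Edmonds. Matroids and the greedy algorithm. \emph{Math. Programming}, 1, 1971.
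\bibitem{Hof} A. J. Hoffman. On approximate solutions of systems of linear inequalities. \emph{J. Res. Nat. Bur. Standards}, 49, 1952.
\end{thebibliography}

\end{document}
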